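\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\title[Wilms's bound for the Zhang--Kawazumi invariant]{A short proof of Wilms's lower bound for the Zhang--Kawazumi invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a short proof of Wilms's inequality
\[\varphi(X)>\frac{g(g+2)-(2g+1)H_g}{g-1},\qquad H_g=\sum_{k=1}^g\frac1k,\]
for the Zhang--Kawazumi invariant of a compact Riemann surface \(X\) of genus \(g\ge2\), and of its hyperelliptic refinement \(\varphi(X)>\frac g2(H_g-1)\). The invariant is the squared \(L^2\)-norm of a matrix of one-forms. We keep only the subdiagonal entries of this matrix in a Gram--Schmidt basis and bound each of them by Stokes' theorem and the Cauchy--Schwarz inequality.
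\end{abstract}
\maketitle

\section{Introduction}
Kawazumi \cite{Kaw08} and Zhang \cite{Zha10} attached a real number \(\varphi(X)\) to every compact connected Riemann surface \(X\) of genus \(g\ge2\). It is the archimedean term in Zhang's formula relating the height of the Gross--Schoen cycle of a curve over a number field to the admissible self-intersection number \(\omega_a^2\) of its canonical bundle.

This note simplifies the proof of the following theorem of Wilms \cite[Theorem~1.1]{Wil26}. The definition of \(\varphi(X)\) is recalled in Section~\ref{sec_energy}, and \(H_g\) stands for \(1+\frac12+\dots+\frac1g\).

\begin{Thm}[Wilms]\label{mainthm}
Every compact connected Riemann surface \(X\) of genus \(g\ge 2\) satisfies
\[\varphi(X)>\frac{g(g+2)-(2g+1)H_g}{g-1}.\]
The right-hand side equals \(\frac12\) for \(g=2\) and is at least \(g-2\log g\) for \(g\ge3\). For hyperelliptic \(X\), moreover,
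\[\varphi(X)>\frac g2(H_g-1)\ge\frac g2\Big(\log g-\frac12\Big).\]
\end{Thm}

The positivity of \(\varphi(X)\) goes back to \cite[Corollary~1.2]{Kaw08} and \cite[Proposition~2.5.3]{Zha10}. Before Wilms's work, Yu, Yuan, and Zhou \cite[Theorem~9.19]{YYZ26} had found a uniform lower bound of order \(g^{-1/3}\). Jorgenson, Kramer, Smajlovi\'c, and Spilioti \cite[Theorem~1.3]{JKSS26} have since shown that \(\varphi=g+o(g)\) along several families, including the modular curves \(X_0(N)\). So the leading term of the general bound is optimal. On the arithmetic side, Wilms derives from the theorem explicit lower bounds for \(\omega_a^2\) and for the heights in the Bogomolov conjecture \cite[Corollaries~1.2--1.4]{Wil26}.

The only earlier proof we know is that of \cite{Wil26}. It writes \(\varphi(X)\) as the Dirichlet energy of a matrix-valued potential and tests this potential against the projectors onto the osculating bundles of the canonical curve. This involves constructing the bundles by saturation, deriving differential identities for the projectors, proving that they are orthogonal for the Dirichlet form, and computing their energies through Chern forms. Strictness is the subject of a further lemma, and the hyperelliptic case rests on a computation of transition matrices.

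We argue instead with the entries of a single matrix. Let \(f\) be the vector of local coefficients of an orthonormal basis of holomorphic one-forms, and let \(B\) be the derivative of the potential, so that \(\varphi(X)=\int_X|B|^2dA\). In the Gram--Schmidt basis of \(f,f',\dots,f^{(g-1)}\), we discard all of \(B\) except its subdiagonal entries \(b_1,\dots,b_{g-1}\). The key point is that the Wronskian
\[w_k=f\wedge f'\wedge\dots\wedge f^{(k-1)}\]
is a holomorphic eigenvector of \(\partial B/\partial\bar z\), when matrices act on exterior powers by the Leibniz rule. The quotient rule for \(\langle v,w_k\rangle/|w_k|^2\), used for \(v=Bw_k\) and for \(v=w_k'\), then leads to
\[\int_X r_kb_k\,dA=-(g-k),\qquad \int_X r_k^2\,dA=k(k+1)(g-1)-N_k,\]
where \(r_k\) is an explicit weight and \(N_k\) counts the zeros of \(w_k\). It remains to apply Cauchy--Schwarz. No bundles have to be saturated, no projectors have to be differentiated, and there is no orthogonality to prove. Strictness is read off from the same quotient rule, and the hyperelliptic bound follows because \(f\) is an even function at each ramification point.

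Several ideas are taken from \cite{Wil26}: the energy formula (Lemma~\ref{lem_energy}, his Lemma~3.2), the use of osculating spaces, the intermediate inequality (Lemma~\ref{lem_bound}, which is his Lemma~6.1 in different notation), and the use of a Weierstrass point to exclude equality. Our contribution is the shorter route through these statements, and we assume no result of \cite{Wil26}. The Gram--Schmidt basis is the classical Frenet frame, and the formula for \(\int r_k^2\,dA\), which we reprove, is a form of the Pl\"ucker formulas \cite[Chapter~2, Section~4]{GH78}. The estimate follows the pattern of the Nash-Williams inequality for electrical networks \cite{NW59}, which bounds the energy of a flow from below by its fluxes through disjoint cuts.

\section{The Zhang--Kawazumi invariant as an energy}\label{sec_energy}
This section fixes the notation and expresses \(\varphi(X)\) as a Dirichlet integral. Throughout, \(X\) is as in Theorem~\ref{mainthm}, and \(\omega_1,\dots,\omega_g\) are holomorphic one-forms with \(\frac i2\int_X\omega_j\wedge\overline{\omega}_k=\delta_{jk}\). In a local coordinate \(z\) we put
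\[(\omega_1,\dots,\omega_g)^t=\frac{1}{\sqrt\pi}\,f\,dz,\qquad dA=\frac{i}{2\pi}\,dz\wedge d\bar z.\]
The holomorphic column vector \(f\) has no zeros, as the canonical system has no base points. Subscripts \(z\) and \(\bar z\) denote partial derivatives, a star denotes the conjugate transpose, and \(\langle u,v\rangle=v^*u\). For a vector or a matrix, \(|\cdot|^2\) is the sum of the squared absolute values of the entries.

The matrix \(ff^*dA=(\frac i2\omega_j\wedge\overline\omega_k)_{j,k}\) is defined on all of \(X\) and has integral \(I_g\). Its trace is \(g\mu\), where \(\mu=\frac1g|f|^2dA\) is the canonical volume form, of total mass \(1\). The Arakelov--Green function \(G\) is symmetric and is determined by
\begin{equation}\label{equ_green}
\frac{i}{2\pi}\partial_x\overline\partial_x\log G(x,y)^2=\delta_y-\mu,\qquad \int_X\log G(x,y)\,\mu(x)=0,
\end{equation}
the first being an equation of currents; see \cite{Ara74}. By definition,
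\[\varphi(X)=\int_{X^2}\log G\cdot h_\Delta^2,\]
where
\[h_\Delta=\mu(x)+\mu(y)-\frac i2\sum_{j=1}^g\big(\omega_j(x)\wedge\overline\omega_j(y)+\omega_j(y)\wedge\overline\omega_j(x)\big).\]

We introduce the potential and its derivative
\[U(x)=\int_{y\in X}\log G(x,y)^2\,(ff^*dA)(y),\qquad B=U_z.\]
Thus \(B\,dz=\partial U\) does not depend on the coordinate.

\begin{Lem}\label{lem_energy}
The matrix \(B\) is smooth, and
\begin{enumerate}[label=(\alph*)]
\item \(B_{\bar z}=ff^*-\frac1g|f|^2I_g\),
\item \(\varphi(X)=\int_X|B|^2\,dA\).
\end{enumerate}
\end{Lem}
\begin{proof}
Integrating the first equation in \eqref{equ_green} against \((ff^*dA)(y)\) gives \(U_{z\bar z}\,dA=ff^*dA-\mu I_g\) as currents. The right-hand side is smooth, so \(U\) is smooth by Weyl's lemma, and (a) holds.

The matrix \(U\) is Hermitian, and \(\operatorname{tr}U=0\) by the second equation in \eqref{equ_green}. Expanding the square gives
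\[h_\Delta^2=2\mu(x)\mu(y)-2\operatorname{tr}\big((ff^*dA)(x)\,(ff^*dA)(y)\big).\]
The first term contributes nothing to \(\varphi(X)\), again by \eqref{equ_green}. Using \(\operatorname{tr}U=0\) and integrating by parts, we find
\[\varphi(X)=-\int_X\operatorname{tr}(Uff^*)\,dA=-\int_X\operatorname{tr}(UU_{z\bar z})\,dA=\int_X\operatorname{tr}(U_{\bar z}U_z)\,dA.\]
Since \(U_{\bar z}=B^*\), this is (b).
\end{proof}

\section{The Wronskians and the subdiagonal of \texorpdfstring{\(B\)}{B}}\label{sec_wronskians}
Keeping the notation of Section~\ref{sec_energy}, we now compute the two integrals announced in the introduction. For \(1\le k\le g\) let
\[w_k=f\wedge f'\wedge\dots\wedge f^{(k-1)}.\]
It takes values in \(\bigwedge^k\mathbb C^g\), which carries the inner product induced from \(\mathbb C^g\). The entries of \(f\) are linearly independent holomorphic functions, so their Wronskian \(w_g\) does not vanish identically \cite[Lemma~VII.4.4]{Mir95}. Hence no \(w_k\) does.

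Passing to another coordinate \(\zeta\), with \(t=dz/d\zeta\), replaces \(f^{(j-1)}\) by \(t^jf^{(j-1)}\) plus a linear combination of lower derivatives. Therefore the components of \(w_k\,(dz)^{k(k+1)/2}\) are global sections of \((\Omega_X^1)^{\otimes k(k+1)/2}\), a line bundle of degree \(k(k+1)(g-1)\). In a coordinate centered at \(p\in X\) we can write
\begin{equation}\label{equ_order}
w_k=z^{m_k(p)}\widetilde w_k,\qquad \widetilde w_k\text{ holomorphic},\quad\widetilde w_k(0)\ne0.
\end{equation}
We set
\[N_k=\sum_{p\in X}m_k(p),\qquad d_k=k(k+1)(g-1)-N_k.\]
As \(w_g\) has just one component, it has \(g(g+1)(g-1)>0\) zeros counted with multiplicity. These are the Weierstrass points. Let \(X^\circ\) be their complement.

On \(X^\circ\), the Gram--Schmidt process produces an orthonormal basis \(e_1,\dots,e_g\) of \(\mathbb C^g\) and numbers \(c_1,\dots,c_g>0\), varying smoothly in each chart, such that
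\[f^{(j-1)}\in c_je_j+\operatorname{span}(e_1,\dots,e_{j-1}).\]
In particular \(c_1=|f|\) and \(|w_k|=c_1\cdots c_k\). For \(1\le k\le g-1\) we define
\[r_k=\frac{c_{k+1}}{c_k},\qquad a_k=\sum_{j=1}^k\langle Be_j,e_j\rangle,\qquad b_k=\langle Be_k,e_{k+1}\rangle.\]
A change of coordinate multiplies \(B\), \(c_j\), \(e_j\) by \(t\), \(|t|^j\), \((t/|t|)^j\) respectively. It thus multiplies \(a_k\) by \(t\), and both \(r_k\) and \(b_k\) by \(|t|\). So \(a_k\,dz\), \(r_k^2\,dA\), \(r_kb_k\,dA\) and \(|b_k|^2dA\) are well-defined forms on \(X^\circ\). In integrals we ignore the finite set \(X\setminus X^\circ\).

\begin{Pro}\label{pro_main}
Let \(1\le k\le g-1\).
\begin{enumerate}[label=(\alph*)]
\item On \(X^\circ\) we have \((a_k)_{\bar z}=\frac{g-k}{g}|f|^2+r_kb_k\) and \((\log|w_k|^2)_{z\bar z}=r_k^2\).
\item We have \(\int_Xr_kb_k\,dA=-(g-k)\) and \(\int_Xr_k^2\,dA=d_k\).
\end{enumerate}
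\end{Pro}
\begin{proof}
We begin with (a). Abbreviate
\[w=w_k,\qquad e=e_1\wedge\dots\wedge e_k,\qquad \hat e=e_1\wedge\dots\wedge e_{k-1}\wedge e_{k+1}.\]
Then \(w=|w|e\). The derivative \(w'\) is obtained from \(w\) by replacing the last factor \(f^{(k-1)}\) with \(f^{(k)}\). So its component orthogonal to \(w\) is \(c_1\cdots c_{k-1}c_{k+1}\hat e=r_k|w|\hat e\), and the quotient rule gives
\[\Big(\frac{w}{|w|^2}\Big)_z=\frac{1}{|w|^2}\Big(w'-\frac{\langle w',w\rangle}{|w|^2}\,w\Big)=\frac{r_k\hat e}{|w|}.\]
Consequently, every smooth function \(v\) with values in \(\bigwedge^k\mathbb C^g\) satisfies
\begin{equation}\label{equ_quotient}
\Big(\frac{\langle v,w\rangle}{|w|^2}\Big)_{\bar z}=\frac{\langle v_{\bar z},e\rangle+r_k\langle v,\hat e\rangle}{|w|}.
\end{equation}
For \(v=w'\) this is the second identity of (a).

For the first identity, let a matrix \(M\) act on \(\bigwedge^k\mathbb C^g\) by
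\[M\cdot(v_1\wedge\dots\wedge v_k)=\sum_{j=1}^kv_1\wedge\dots\wedge Mv_j\wedge\dots\wedge v_k,\]
and take \(v=B\cdot w\). We have \(\langle B\cdot e,e\rangle=a_k\) and \(\langle B\cdot e,\hat e\rangle=b_k\). By Lemma~\ref{lem_energy}~(a), the matrix of \(B_{\bar z}\) in the basis \(e_1,\dots,e_g\) is \(\frac1g|f|^2\operatorname{diag}(g-1,-1,\dots,-1)\). As \(w\) is holomorphic, we get
\[v_{\bar z}=B_{\bar z}\cdot w=\tfrac{g-k}{g}|f|^2\,w.\]
Substituting into \eqref{equ_quotient} yields the first identity.

We turn to (b). The expression \(a_k=\langle B\cdot w,w\rangle/|w|^2\) is unchanged when \(w\) is replaced by the vector \(\widetilde w_k\) of \eqref{equ_order}. Hence \(a_k\,dz\) extends to a smooth one-form on \(X\). Stokes' theorem and (a) give
\[0=\int_X(a_k)_{\bar z}\,dA=(g-k)+\int_Xr_kb_k\,dA.\]
Likewise, \(r_k^2=(\log|\widetilde w_k|^2)_{z\bar z}\) extends smoothly across the Weierstrass points. Let \(s\) be a component of \(w\) that is not identically zero. Then \(\log(|w|^2/|s|^2)\) is a globally defined integrable function on \(X\). From \eqref{equ_order} and \(\frac{i}{2\pi}\partial\overline\partial\log|z|^2=\delta_0\) we obtain the equation of currents
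\[\frac{i}{2\pi}\partial\overline\partial\log\frac{|w|^2}{|s|^2}=r_k^2\,dA+\sum_{p\in X}\big(m_k(p)-\operatorname{ord}_ps\big)\delta_p.\]
Evaluated on the constant function \(1\), it reads
\[0=\int_Xr_k^2\,dA+N_k-k(k+1)(g-1).\qedhere\]
\end{proof}

\section{The lower bound for general curves}\label{sec_general}
Both parts of Theorem~\ref{mainthm} come from the next inequality. After proving it, we deduce the part that concerns all curves.

\begin{Lem}\label{lem_bound}
The integers \(d_1,\dots,d_{g-1}\) are positive, and
\[\varphi(X)>\sum_{k=1}^{g-1}\frac{(g-k)^2}{d_k}.\]
\end{Lem}
\begin{proof}
The \(b_k\) are distinct entries of the matrix of \(B\) in an orthonormal basis, so \(\sum_k|b_k|^2\le|B|^2\). By Proposition~\ref{pro_main}~(b) and the Cauchy--Schwarz inequality,
\[(g-k)^2\le d_k\int_X|b_k|^2\,dA.\]
Hence \(d_k>0\), and Lemma~\ref{lem_energy}~(b) gives
\[\varphi(X)=\int_X|B|^2\,dA\ge\sum_{k=1}^{g-1}\int_X|b_k|^2\,dA\ge\sum_{k=1}^{g-1}\frac{(g-k)^2}{d_k}.\]

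Suppose that the first inequality is an equality. By continuity, all discarded entries then vanish on \(X^\circ\). These include the diagonal ones, so every \(a_k\) is identically zero, and Proposition~\ref{pro_main}~(a) gives
\[\tfrac{g-k}{g}|f|^2=r_k|b_k|\le r_k|B|\qquad(1\le k\le g-1).\]
On a small punctured coordinate disc around a Weierstrass point, \(|B|\) is bounded and \(c_1=|f|\) is bounded away from zero. So all the ratios \(r_k=c_{k+1}/c_k\) are bounded away from zero there, and hence so is \(|w_g|=c_1\cdots c_g\). This is impossible, since \(w_g\) vanishes at the center.
\end{proof}

Since \(N_k\ge0\), we have \(d_k\le k(k+1)(g-1)\). Lemma~\ref{lem_bound} therefore implies
\begin{align*}
(g-1)\varphi(X)>\sum_{k=1}^{g-1}\frac{(g-k)^2}{k(k+1)}&=\sum_{k=1}^{g-1}\Big(1+\frac{g^2}{k}-\frac{(g+1)^2}{k+1}\Big)\\
&=g(g+2)-(2g+1)H_g,
\end{align*}
which is the general bound of Theorem~\ref{mainthm}. Its value for \(g=2\) is \(\frac12\). For \(g\ge3\), the claim that it is at least \(g-2\log g\) is equivalent to
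\[(2g+1)(H_g-\log g)\le3(g-\log g).\]
The sequence \(H_n-\log n\) decreases and \(H_3-\log3<\frac34\), so the left-hand side is less than \(\frac34(2g+1)\). The right-hand side is at least \(\frac34(2g+1)\), because \(\log g\le\frac g2-\frac14\) for \(g\ge3\).

\section{The lower bound for hyperelliptic curves}\label{sec_hyperelliptic}
Finally, let \(X\) be hyperelliptic. We show that \(w_k\) has many zeros and then return to Lemma~\ref{lem_bound}.

The hyperelliptic involution has \(2g+2\) fixed points and acts as \(-1\) on holomorphic one-forms. Near a fixed point, choose a coordinate in which it is \(z\mapsto-z\). Then \(f(-z)\,d(-z)=-f(z)\,dz\), so \(f(z)=u(z^2)\) for some holomorphic \(u\). By the chain rule, \(f^{(j)}(z)\) is \((2z)^ju^{(j)}(z^2)\) plus a linear combination of the vectors \(u^{(l)}(z^2)\) with \(l<j\). Thus
\[w_k(z)=(2z)^{k(k-1)/2}\,\big(u\wedge u'\wedge\dots\wedge u^{(k-1)}\big)(z^2).\]
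Summing over the fixed points, we get \(N_k\ge(g+1)k(k-1)\), that is,
\[d_k\le k(k+1)(g-1)-(g+1)k(k-1)=2k(g-k).\]
Lemma~\ref{lem_bound} now yields
\[\varphi(X)>\sum_{k=1}^{g-1}\frac{g-k}{2k}=\frac g2(H_g-1).\]
As \(H_n-\log n\) decreases to Euler's constant, which exceeds \(\frac12\), the last expression is at least \(\frac g2(\log g-\frac12)\). All assertions of Theorem~\ref{mainthm} are now proved.

\begin{thebibliography}{JKSS26}
\bibitem[Ara74]{Ara74} S.~Ju. Arakelov, \emph{Intersection theory of divisors on an arithmetic surface}, Math. USSR Izv. \textbf{8} (1974), 1167--1180.
\bibitem[GH78]{GH78} P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley, New York, 1978.
\bibitem[JKSS26]{JKSS26} J.~Jorgenson, J.~Kramer, L.~Smajlovi\'c, and P.~Spilioti, \emph{Arakelov invariants of modular curves in large genus}, preprint (2026), arXiv:2612.22358.
\bibitem[Kaw08]{Kaw08} N.~Kawazumi, \emph{Johnson's homomorphisms and the Arakelov--Green function}, preprint (2008), arXiv:0801.4218.
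\bibitem[Mir95]{Mir95} R.~Miranda, \emph{Algebraic curves and Riemann surfaces}, Graduate Studies in Mathematics, vol.~5, Amer. Math. Soc., Providence, RI, 1995.
\bibitem[NW59]{NW59} C.~St.~J.~A. Nash-Williams, \emph{Random walk and electric currents in networks}, Proc. Cambridge Philos. Soc. \textbf{55} (1959), 181--194.
\bibitem[Wil26]{Wil26} R.~Wilms, \emph{A uniform lower bound for the Zhang--Kawazumi invariant and applications to the Bogomolov conjecture}, preprint (2026), arXiv:2609.35736.
\bibitem[YYZ26]{YYZ26} J.~Yu, X.~Yuan, and S.~Zhou, \emph{Quantitativity on the number of rational points in the Mordell conjecture}, preprint (2026). Cited after \cite{Wil26}.
\bibitem[Zha10]{Zha10} S.-W. Zhang, \emph{Gross--Schoen cycles and dualising sheaves}, Invent. Math. \textbf{179} (2010), 1--73.
\end{thebibliography}
\end{document}
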